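\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fb}{\overline F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\ab}{{\mathrm{ab}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Non-abelian regulators]{Non-abelian regulators\\ for the square of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:Intro}

In \cite{Bloch}, Bloch builds elements of $K_2$ of an elliptic curve $E$ out of functions whose zeros and poles are torsion points. Beilinson's Eisenstein symbol \cite{Be} extends this to powers of $E$. Deninger \cite{De} used it to prove the weak Beilinson conjecture for Hecke characters of an imaginary quadratic field.

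These constructions are limited by the Galois action on the torsion points. Stopple \cite{St} shows that Bloch's method gives regulator zero on a CM curve which is not of Shimura type. He formulates an elliptic Stark conjecture in which every Artin character contributes to the regulator, and he mentions points of infinite order as another possible source of symbols.

For $K_2(E)$, the conditions that such points must satisfy are known from Goncharov--Levin \cite{GL} and Wildeshaus \cite{Wi}. The main ones are multiplicative relations among algebraic numbers. This paper concerns the next group,
\[
H^3_{\mathcal M}(E\times E,\Q(3))\subset K_3(E\times E)\otimes\Q .
\]
It should account for $L(3,\mathrm{Sym}^2E)$, and for $L(3,\psi^2)$ when $E$ has complex multiplication with Hecke character $\psi$. Here the conjectural conditions \cite{Go1,Wi,ZG} require an element of $K_2$ to vanish. There is no general way to check this, since the regulator on $K_2(E)$ is not known to be injective. The evaluations in \cite{MS,Sa} use torsion points.

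We give an unconditional construction from points of infinite order, and show that it reaches characters which torsion points cannot.

\begin{theorem}\label{T:main}
Let $E$ be any elliptic curve over a number field $F$. There are irreducible Artin characters $\chi$ of $F$, of arbitrarily large degree and not factoring through $\Gal(F(E_\tors)/F)$, with the following property. The component of Hodge type $(2,0)$ of Beilinson's regulator is nonzero on the $\chi$-isotypic part of
$H^3_{\mathcal M}((E\times E)_{\Fb},\Q(3))\otimes\C$.
\end{theorem}

If $E$ has complex multiplication defined over $F$, these are regulators for the non-abelian Artin--Hecke $L$-functions $L(s,\psi^2\otimes\chi)L(s,\overline\psi^2\otimes\chi)$. We know of no earlier construction of such classes.

The classes are explicit. Write $E$ as $y^2=4x^3-g_2x-g_3$ and let $t$ be the $x$-coordinate of a torsion point. With finitely many exceptions for $t$, each root of
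\begin{equation}\label{E:cubic}
4x^3-12tx^2+g_2x+g_2t+2g_3=0
\end{equation}
gives a class over the field it generates. Its regulator is a combination of nine elliptic trilogarithms.

The theorem falls well short of the conjectures. Beilinson predicts that every $\chi$ occurs, with multiplicity $\chi(1)$ in the sense of \S\ref{SubS:surface}. We obtain multiplicity at least one for a special infinite family. We prove no formula for a non-abelian $L$-value, and we do not settle the conjecture of \cite{St}.

In \S\ref{S:Analysis} we set up the regulator, and in \S\ref{S:Torsion} we record what torsion support can give. The construction is in \S\ref{S:Lines}. It rests on the Steinberg relation attached to two parallel lines, which comes from \cite[Lemma 3.29]{GL} and was exploited for torsion points by Mellit \cite{Me}. The step from a relation in one weight to a class in the next is modeled on Lewin's polylogarithmic ladders \cite{Le}.

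In \S\ref{S:Variation} we show that the three roots of (\ref{E:cubic}) do not all give the same regulator, and we evaluate the sum of the three. Theorem \ref{T:main} is proved in \S\ref{S:Characters}. In \S\ref{S:CM} a second family gives classes on CM curves with arbitrarily large degree over $F^\ab$.

\section{Analytic prerequisites}\label{S:Analysis}

\subsection{The elliptic trilogarithm}
Let $\Lambda\subset\C$ be a lattice of covolume $\pi A$, and put $\langle u,w\rangle=\exp((\overline uw-u\overline w)/A)$. Summing over nonzero $w\in\Lambda$, define
\[
G(u)=-A\sum\frac{\langle u,w\rangle}{w\overline w},\quad
\cD(u)=A^2\sum\frac{\langle u,w\rangle}{w^2\overline w},\quad
\cL(u)=A^3\sum\frac{\langle u,w\rangle}{w^3\overline w}.
\]
The first series converges in $L^2$ to the Green function of $\C/\Lambda$. This is smooth away from $0$, and $G(u)-\log|u|^2$ is smooth near $0$. For an elliptic function $h$,
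\[
\log|h(u)|^2=\sum_P\ord_P(h)\,G(u-P)+\text{constant}.
\]
In particular, up to constants depending only on $\Lambda$,
\begin{equation}\label{E:wp}
\begin{aligned}
\log|\wp(a)-\wp(b)|^2&=G(a+b)+G(a-b)-2G(a)-2G(b),\\
\log|\wp'(a)|^2&=G(2a)-4G(a).
\end{aligned}
\end{equation}

The elliptic dilogarithm $\cD$ is odd and the trilogarithm $\cL$ is even. Both are continuous, and smooth away from $0$. The series give
\begin{equation}\label{E:deriv}
\frac{\partial\cL}{\partial\overline u}=\cD,\qquad
\frac{\partial\cD}{\partial\overline u}=-G,\qquad
\cL(2u)=4\sum_{2W=0}\cL(u+W).
\end{equation}
Bloch \cite{Bloch} proved that every nonconstant elliptic function $h$ satisfies
\begin{equation}\label{E:steinberg}
\sum_{P,P'}\ord_P(h)\ord_{P'}(1-h)\,\cD(P'-P)=0.
\end{equation}

\subsection{The surface $E\times E$ over number fields}\label{SubS:surface}
From now on $E$ is the curve
\[
y^2=f(x)=4x^3-g_2x-g_3
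\]
over a number field $F$. For $M\subset\Fb$ write $\Gamma_M=\Gal(\Fb/M)$. Fix an embedding of $\Fb$ into $\C$, and identify $E(\C)$ with $\C/\Lambda$ by $(x,y)=(\wp,\wp')$. Let $X=E\times E$, with coordinates $(s,z)$.

For a field $k$, let $\Q K_n(k)$ be its Milnor $K$-group tensored with $\Q$. Each irreducible curve $C\subset X_{\Fb}$ gives a residue map
\[
\partial_C:\Q K_3(\Fb(X))\to\Q K_2(\Fb(C)).
\]
We use the following standard facts \cite[Chapters 7--8]{GS}. Residues followed by tame symbols form a complex. Norms commute with tame symbols. Weil reciprocity holds. An element of $K_2(k(x))$ with trivial tame symbols comes from $K_2(k)$.

Let $\cH$ be the intersection of the kernels of all the $\partial_C$. For a finite extension $M$ of $F$, restriction to the generic point maps $H^3_{\mathcal M}(X_M,\Q(3))$ onto $\cH^{\Gamma_M}$. Indeed, Galois descent holds with rational coefficients. The only further obstruction in the coniveau spectral sequence lies in a subquotient of $\bigoplus_pH^0_{\mathcal M}(M(p),\Q(1))=0$, where $p$ runs over the closed points.

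Define
\begin{equation}\label{E:reg}
\reg\{h,u,v\}=\frac1{8\pi^2}\int_{X(\C)}\log|h|^2\,\frac{du}u\wedge\frac{dv}v\wedge d\overline s\wedge d\overline z .
\end{equation}
The integral converges. It is alternating by Stokes' theorem, and it vanishes when $v=1-u$, so it is defined on $\Q K_3(\Fb(X))$. It is invariant under translations of $X$, and it vanishes on symbols with a constant entry. On classes coming from $H^3_{\mathcal M}(X,\Q(3))$ it is, up to a nonzero constant, the $(2,0)$ component of Beilinson's regulator \cite{Go2,BFT}.

To keep track of the other embeddings, attach to $\xi\in\cH$ the locally constant function
\[
\lambda(\xi):\Gamma_F\to\C,\qquad \sigma\mapsto\reg(\sigma\xi).
\]
Extend $\lambda$ linearly to $\C\cH=\C\otimes\cH$. It is a map of $\Gamma_F$-modules, where $\Gamma_F$ acts on functions by right translation. Beilinson's conjecture predicts that its image consists of all locally constant functions. Theorem \ref{T:main} says that certain characters occur in $\lambda(\C\cH)$.

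\begin{lemma}\label{L:even}
If $\eta\in\Q K_2(\Fb(E))$ has trivial tame symbols and is fixed by $[-1]$, then $\eta=0$.
\end{lemma}
\emph{Proof.} We have $2\eta=x^*x_*\eta$. The norm $x_*\eta$ has trivial tame symbols on $\mathbb P^1$, so it comes from $\Q K_2(\Fb)$. That group is zero, because $K_2$ of a number field is torsion \cite{Ga}. \qed

\subsection{Small points}\label{SubS:small}
Let $B$ be an abelian variety over $F$. A sequence of algebraic points is \emph{small} if its canonical heights tend to $0$. It is \emph{generic} in an irreducible subvariety $Y$ if it lies in $Y$ and each proper closed subset of $Y$ contains only finitely many terms. We need three theorems.
\begin{enumerate}
\item An irreducible curve in $B$ with infinitely many torsion points is a translate of an elliptic curve \cite{Ray}.
\item The $\Gamma_F$-orbits of a small sequence generic in $B$ become equidistributed in $B(\C)$ for Haar measure \cite{SUZ}.
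\item If $Y$ has a small generic sequence, then $Y$ is a torsion translate of an abelian subvariety \cite{Zh}.
\end{enumerate}

\section{Torsion divisorial support}\label{S:Torsion}

\begin{definition}
An element of $\cH$ has torsion divisorial support if it is a rational combination of symbols whose entries have divisors supported on torsion translates of elliptic curves in $X$.
\end{definition}

The obstruction of \cite[\S3]{St} has the following counterpart.

\begin{proposition}\label{P:torsion}
If $\xi$ has torsion divisorial support, then $\lambda(\xi)$ is fixed by $\Gamma_{F(E_\tors)}$.
\end{proposition}
\emph{Proof.} Torsion points are dense in each curve of the support. So any $\tau\in\Gamma_{F(E_\tors)}$ preserves these curves, and multiplies each entry by a constant. Hence $\tau\xi-\xi$ is a combination of symbols with a constant entry. The same is true of its conjugates, and (\ref{E:reg}) vanishes on such symbols. \qed

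\begin{remark}
If $E$ has complex multiplication defined over $F$, then $F(E_\tors)\subset F^\ab$. In that case torsion support gives only characters of degree one.
\end{remark}

\section{Symbols from parallel lines}\label{S:Lines}

\subsection{The general construction}
Call a curve in $X$ \emph{special} if it has an equation $s=U$ or $z=ms+U$, with $m\in\mathbb Z$ and $U$ torsion. Write $\tau_W$ for translation by $W\in X$.

\begin{theorem}\label{T:construction}
Let $Q\in E(\Fb)$ have infinite order, and let $u,v\in\Fb(X)^\times$. Assume that
\begin{enumerate}
\item the divisors of $u$ and $v$ are supported on special curves;
\item $u(-s,-z)=\pm u(s,z)$ and $v(-s,-z)=\pm v(s,z)$;
\item $u(Q,z)+v(Q,z)=1$ identically in $z$.
\end{enumerate}
Put $\Xi=\{x(s)-x(Q),u,v\}$. Choose $N$ so that $X[N]$ meets every special curve in the divisors of the three entries, and contains every point where two of these curves meet. Then
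\[
\xi=N^{-4}\sum_{W\in X[N]}\tau_W^*\Xi
\]
belongs to $\cH$.
\end{theorem}
\emph{Proof.} By (2) and the use of rational coefficients, $\Xi$ is fixed by $[-1]$. So is $\xi$.

The residue of $\Xi$ along $s=Q$ is $\pm\{u(Q,z),v(Q,z)\}$, which is zero by (3). By symmetry the residue along $s=-Q$ is zero. So $\Xi$ has residues only along the special curves in the three divisors. These are smooth, and a point outside $X[N]$ lies on at most one of them. Since residues and tame symbols form a complex, each $\partial_C\Xi$ has trivial tame symbols outside $X[N]$.

Each of these special curves is a translate, by a point of $X[N]$, of a subgroup $L\cong E$. As $\xi$ is invariant under $X[N]$, it is enough to show that
\[
\eta=\partial_L\xi=N^{-4}\sum_{W\in X[N]}\tau_W^*\,\partial_{L+W}\Xi
\]
vanishes for each such $L$. Its tame symbols are trivial outside $L[N]$. By translation invariance they take one common value at the points of $L[N]$. Weil reciprocity forces that value to be trivial in $\Q\otimes\Fb^\times$. Finally $\eta$ is fixed by $[-1]$, because $\xi$ and $L$ are. Lemma \ref{L:even} gives $\eta=0$. \qed

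\begin{proposition}\label{P:formula}
Suppose that, apart from curves $s=U$, the divisors of $u$ and $v$ are
\[
\sum_i\alpha_i[z=m_is+U_i],\qquad \sum_j\beta_j[z=m'_js+U'_j].
\]
Put $k_{ij}=m'_j-m_i$ and $W_{ij}=U'_j-U_i$. Then
\[
\reg(\xi)=\sum_{k_{ij}\ne0}\frac{\alpha_i\beta_j}{2k_{ij}}
\Bigl(\cL(W_{ij}+k_{ij}Q)+\cL(W_{ij}-k_{ij}Q)-2\cL(W_{ij})\Bigr).
\]
\end{proposition}
\emph{Proof.} This is a Fourier computation of the kind made in \cite{Be,De}. By translation invariance $\reg(\xi)=\reg(\Xi)$. Constants do not contribute, so we may replace $\log|x(s)-x(Q)|^2$ by
\[
G(s-Q)+G(s+Q)-2G(s).
\]
Also
\[
\log|u|^2=\sum_i\alpha_iG(z-m_is-U_i)+\gamma(s),
\]
where $\gamma$ is smooth apart from finitely many singularities of the form $c\log|s-s_0|$. The same holds for $v$. Let
\[
G_1(z)=\frac{\partial G}{\partial z}(z)=\sum\frac{\langle z,w\rangle}{w}.
\]
Then $du/u=\sum_i\alpha_iG_1(z-m_is-U_i)(dz-m_i\,ds)+\partial\gamma$.

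All the resulting terms of (\ref{E:reg}) are absolutely integrable. This follows because $G_1(z)=O(1/|z|)$, and the convolution of $|G_1|$ with itself has only a logarithmic singularity. The terms containing $\partial\gamma$, or its analog for $v$, vanish after integration over $z$, since $G_1$ has mean zero.

For the remaining terms, drop the indices. We have
\[
(dz-m\,ds)\wedge(dz-m'ds)=k\,ds\wedge dz ,
\]
so we may assume $k\ne0$. The mean over $z$ of $G_1(z-ms-U)G_1(z-m's-U')$ is the $L^2$ function
\[
-\sum\frac{\langle ks+W,w\rangle}{w^2}.
\]
By Parseval's formula, the mean over $s$ of its product with $G(s-P)$ is
\[
\frac A{k^2}\sum\frac{\langle kP+W,w\rangle}{w^3\overline w}=\frac{\cL(W+kP)}{k^2A^2}.
\]
The form $ds\wedge dz\wedge d\overline s\wedge d\overline z$ has total mass $4\pi^2A^2$. So this term contributes $\alpha\beta\,\cL(W+kP)/2k$. Sum over $P=Q,-Q,0$ with weights $1,1,-2$. \qed

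\subsection{A cubic equation}\label{SubS:cubic}
Fix a point $T\ne0$ of $E$. Let
\[
\ell(s,z)=y(z)-\mu(s)x(z)-\nu(s)
\]
be the equation of the line through the points $s+T$, $s-T$, $-2s$. Let $\ell^*$, with slope $\mu^*$, be the equation of the tangent at $-s$, which meets $E$ again at $2s$. The coefficients of both lines are odd functions of $s$, regular outside $E[2]\cup\{\pm T\}$.

A line through three points $P_i\in\C$ with sum zero has slope $-2\sum\zeta(P_i)$, where $\zeta$ is the Weierstrass function. The addition formulas for $\zeta$ give
\[
\mu=\frac{\wp''(s)}{\wp'(s)}-\frac{2\wp'(s)}{\wp(s)-\wp(T)},\qquad
\mu^*=-\frac{\wp''(s)}{\wp'(s)}.
\]
So for $Q\notin E[2]\cup\{\pm T\}$, the slopes agree at $s=Q$ exactly when
\begin{equation}\label{E:ladder}
x(T)=R(x(Q)),\qquad\text{where}\quad R(x)=x-\frac{2f(x)}{f'(x)}.
\end{equation}
The rational function $R$ has degree $3$. Clearing denominators gives the cubic (\ref{E:cubic}) with $t=x(T)$, which we call $p_T$.

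\begin{lemma}\label{L:R}
Let $e_1,e_2,e_3$ be the roots of $f$.
\begin{enumerate}
\item The fiber $R^{-1}(e_i)$ consists of three distinct points: $e_i$, and the two values $x(Q)$ with $x(2Q)=e_i$.
\item For generic $T$, the splitting field of $p_T$ over $\Fb(E)$ has group $S_3$. It is ramified somewhere, and each nontrivial inertia group is generated by a transposition.
\end{enumerate}
\end{lemma}
\emph{Proof.} Clearly $R(e_i)=e_i$. If $Q$ has order $4$ and $T=2Q$, the two lines coincide, so (\ref{E:ladder}) holds. This proves (1).

We have $R'=(2ff''-f'^2)/f'^2$. The duplication formula reads
\begin{equation}\label{E:dup}
x(2Q)=x-\frac{2ff''-f'^2}{16f},\qquad x=x(Q).
\end{equation}
Thus the quartic $2ff''-f'^2$ has four distinct roots, the $x$-coordinates of the points of order $3$. So $R$ has four simple critical points. Its degree is $3$, so their images are distinct. By (1) none of these is an $e_i$. Hence at least three of them are not branch points of $x:E\to\mathbb P^1$.

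The pullback of $R$ to $E$ is therefore ramified, with transpositions as inertia. It is irreducible because $2$ and $3$ are coprime. A transitive subgroup of $S_3$ containing a transposition is $S_3$. \qed

Define a continuous function on $E(\C)\times E(\C)$ by
\begin{multline}\label{E:r}
r(Q,T)=4\cL(Q+T)+4\cL(Q-T)-\cL(2Q+T)-\cL(2Q-T)\\
-6\cL(T)+8\cL(Q)-3\cL(2Q)+\tfrac14\cL(4Q)-\tfrac{21}4\cL(0).
\end{multline}
It is even in each variable.

\begin{theorem}\label{T:class}
Let $T\ne0$ be torsion, and let $Q$ be a point of infinite order satisfying \textup{(\ref{E:ladder})}. There is a class $\xi(Q,T)\in\cH$, depending only on $x(Q)$, such that
\[
\reg\xi(Q,T)=r(Q,T),\qquad \sigma\xi(Q,T)=\xi(\sigma Q,\sigma T)\quad(\sigma\in\Gamma_F).
\]
In particular it is defined over $F(x(Q))$.
\end{theorem}
\emph{Proof.} At $s=Q$ the lines are parallel. They are distinct, since $-Q$ lies only on the second. So $c=\ell(Q,z)-\ell^*(Q,z)$ is a nonzero constant. Apply Theorem \ref{T:construction} with $u=\ell/c$ and $v=-\ell^*/c$, taking $N$ to be twelve times the order of $T$. Changing the sign of $Q$ or $T$ changes at most the sign of $c$, and the construction commutes with $\Gamma_F$.

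In Proposition \ref{P:formula} the two divisors are
\begin{gather*}
[z=s+T]+[z=s-T]+[z=-2s]-3[z=0],\\
2[z=-s]+[z=2s]-3[z=0].
\end{gather*}
Put $S_k=\cL(kQ+T)+\cL(kQ-T)-2\cL(T)$. The components $z=s\pm T$ contribute $-S_2+S_1+3S_1$. With $\cL_0=\cL-\cL(0)$, the other two components of the first divisor contribute
\[
\Bigl(2\cL_0(Q)+\tfrac14\cL_0(4Q)-\tfrac32\cL_0(2Q)\Bigr)+\Bigl(6\cL_0(Q)-\tfrac32\cL_0(2Q)\Bigr).
\]
The total is (\ref{E:r}). \qed

\section{Varying the torsion point}\label{S:Variation}

For $T\in E(\C)$, let $\pm Q_1,\pm Q_2,\pm Q_3$ be the solutions of (\ref{E:ladder}), with multiplicity.

\begin{theorem}\label{T:separate}
\begin{enumerate}
\item For all but finitely many torsion points $T$, the $x(Q_i)$ are distinct, the $Q_i$ have infinite order, and the three functions $\lambda(\xi(Q_i,T))$ are not all equal.
\item For every $T\in E(\C)$,
\[
\sum_{i=1}^3r(Q_i,T)=\cL(2T)-16\cL(T)-15\cL(0).
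\]
\end{enumerate}
\end{theorem}

Both parts come from letting $T$ vary continuously. Let $Z\subset E\times E$ be the curve (\ref{E:ladder}). By Lemma \ref{L:R}(2), each component of $Z$ dominates a curve of genus at least $2$. So $Z$ contains no translate of an elliptic curve. Outside a finite subset of $Z$, therefore, $Q$ is locally a holomorphic function of $T$, and none of the nonconstant arguments in (\ref{E:r}) is zero.

\begin{lemma}\label{L:second}
Outside this finite set, $\partial_{\overline T}\bigl(r(Q(T),T)\bigr)$ is bounded, and
\[
\partial_{\overline T}^2\bigl(r(Q(T),T)\bigr)=-\log|g(x(Q))|^2+c_\Lambda .
\]
Here $c_\Lambda$ depends only on $\Lambda$, and $g$ is a rational function with divisor
\[
4\sum_i[e_i]-D_4-3D',
\]
where $D_4$ is the sum of the six $x$-coordinates of points of order $4$, and $D'$ is the divisor of zeros of $f'$.
\end{lemma}
\emph{Proof.} Subscripts denote partial derivatives of (\ref{E:r}) as a function of two independent variables. At the points in question the two lines are parallel and distinct. So we have functions $u$ and $v=1-u$ on $E$, with divisors
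\[
[Q+T]+[Q-T]+[-2Q]-3[0],\qquad 2[-Q]+[2Q]-3[0].
\]
By (\ref{E:deriv}),
\begin{multline*}
r_{\overline Q}=4\cD(Q+T)+4\cD(Q-T)-2\cD(2Q+T)-2\cD(2Q-T)\\
+8\cD(Q)-6\cD(2Q)+\cD(4Q).
\end{multline*}
This is the left side of (\ref{E:steinberg}) for $h=u$, so it is zero. The first derivative along $Z$ is thus $r_{\overline T}$. This is a combination of values of $\cD$, and so is bounded. Next,
\begin{align*}
r_{\overline T\,\overline Q}&=-4G(Q+T)+4G(Q-T)+2G(2Q+T)-2G(2Q-T)\\
&=\log|v(Q+T)|^2-\log|v(Q-T)|^2=0,
\end{align*}
since $v=1$ at the zeros of $u$. The second derivative along $Z$ is therefore
\[
r_{\overline T\,\overline T}=-4G(Q+T)-4G(Q-T)+G(2Q+T)+G(2Q-T)+6G(T).
\]
By (\ref{E:wp}) this equals $-\log|g|^2+c_\Lambda$, where
\[
g=\frac{(x-R(x))^4}{(x(2Q)-R(x))\,f(x)},\qquad x=x(Q).
\]

It remains to find the divisor. By (\ref{E:dup}), $x(2Q)-R(x)$ has polar divisor $\sum[e_i]+D'+[\infty]$; at infinity it is asymptotic to $x/4-x/3$. So it has six zeros, and by Lemma \ref{L:R}(1) they form $D_4$. Since $x-R(x)=2f/f'$, the divisor of $g$ is as stated. \qed

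\medskip
\emph{Proof of Theorem \ref{T:separate}.}
(1) Only finitely many $T$ give a multiple root. By \S\ref{SubS:small}(1), $Z$ has only finitely many torsion points.

Let $\Omega\subset E(\C)$ be the open set of $T$ for which the three numbers $r(Q_i,T)$ are not all equal. If $\Omega$ were empty, Lemma \ref{L:second} would make the three numbers $|g(x(Q_i))|$ equal for almost every $T$. But as $x(T)$ tends to $e_1$, Lemma \ref{L:R}(1) shows that one of them tends to $0$ and the other two tend to infinity. So $\Omega$ is nonempty.

By \S\ref{SubS:small}(2), all but finitely many torsion points $T$ have a conjugate $\sigma T$ in $\Omega$. Since $\lambda(\xi(Q_i,T))(\sigma)=r(\sigma Q_i,\sigma T)$, this proves (1).

(2) The image of the divisor of $g$ under $R$ is $2\sum[e_i]-6[\infty]$. So $\prod_ig(x(Q_i))$ is a constant multiple of $y(T)^4$. Consider the continuous function
\[
\Delta(T)=\sum_ir(Q_i,T)-\cL(2T)+16\cL(T).
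\]
By Lemma \ref{L:second}, (\ref{E:wp}) and (\ref{E:deriv}), outside a finite set $\partial_{\overline T}\Delta$ is bounded and $\partial_{\overline T}^2\Delta$ is constant. Boundedness makes the exceptional points removable, so these are also the distributional derivatives on $E(\C)$. Every nonconstant Fourier mode of $\Delta$ then vanishes, and $\Delta$ is constant.

To find the constant, take $T$ of order $2$. Then $Q_1=T$ and $2Q_2=2Q_3=T$. Formula (\ref{E:r}) gives $r(Q_1,T)=0$, and for $i=2,3$,
\[
r(Q_i,T)=16\cL(Q_i)-9\cL(T)-7\cL(0).
\]
By (\ref{E:deriv}), $8\cL(Q_2)+8\cL(Q_3)=\cL(T)$. Hence $\Delta=-15\cL(0)$. \qed

\begin{remark}
For torsion $T$, the right side of (2) involves only torsion points. Values of this kind are the regulators of the Eisenstein symbols in \cite{Be,De}. The new information is in the differences $\xi(Q_i,T)-\xi(Q_j,T)$.
\end{remark}

\section{Characters of large degree}\label{S:Characters}

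We now prove Theorem \ref{T:main}. We control the Galois group of $p_T$ by choosing the reduction of $T$ at one prime. Zannier \cite{Za} uses reduction in a similar way to prove Hilbert irreducibility on algebraic groups.

By Serre's open image theorem, and by class field theory in the CM case \cite[\S\S4.4--4.5]{Se}, there is an integer $c\ge1$ with the following property. For each $b\in\widehat{\mathbb Z}^\times$, some element of $\Gamma_F$ acts on $E_\tors$ as multiplication by $b^c$.

Put $a=2^c$. Fix $\gamma\in\Gamma_F$ which acts on $E_\tors$ as a scalar, and as $a$ on the points of odd order. Its image in $\Gal(F(E_\tors)/F)$ is central.

\begin{lemma}\label{L:frob}
For every $n\ge1$ there are a torsion point $T\neq0$ of odd order and an element $\varphi\in\Gamma_{F(T)}$ such that $\varphi$ acts as a $3$-cycle on the roots of $p_T$, and as a transposition on the roots of $p_{a^iT}$ for $1\le i\le n$.
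\end{lemma}
\emph{Proof.} Let $2^m$ be the largest power of $2$ dividing $3^c-1$. Let $P$ be the generic point of $E$. For $0\le i\le n$, let $L_i$ be the splitting field of $p_{2^ma^iP}$ over $\Fb(E)$.

The extension of Lemma \ref{L:R}(2) has no nontrivial unramified subextension. So its pullback $L_i$ under an isogeny still has group $S_3$, with transpositions as inertia. The number of branch points of $L_i$ is $a^{2i}$ times that of $L_0$. This exceeds the total for $L_0,\dots,L_{i-1}$, so $L_i$ has a branch point where $L_0\cdots L_{i-1}$ is unramified.

The Galois extension $L_i\cap L_0\cdots L_{i-1}$ is then fixed by a transposition and all its conjugates, so it is trivial. Thus $L_0\cdots L_n$ has group $S_3^{n+1}$. The splitting field of the same cubics over $F(E)$ therefore has this group too, and is geometrically irreducible.

Now apply the Chebotarev theorem for curves over finite fields, which follows from Weil's bound. For all but finitely many primes $\mathfrak p$ of $F$, each conjugacy class of $S_3^{n+1}$ is the Frobenius class of some $\overline P\in E(\mathbb F_{\mathfrak p})$ at which all the cubics are defined and separable. Take the class which is a $3$-cycle in the first factor and a transposition in the others. Put $\overline T=2^m\overline P$.

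We may take $\mathfrak p$ to be a large prime of degree one whose Frobenius acts on $E[2^{m+1}]$ as $3^c$. Then $E(\mathbb F_{\mathfrak p})$ has no point of order $2^{m+1}$, so $\overline T$ has odd order. Let $p$ be the residue characteristic. The order of $E(\mathbb F_{\mathfrak p})$ is divisible by $4$ and less than $4p$, so it is prime to $p$. Hence $\overline T$ lifts to a point $T\in E(F_{\mathfrak p})$ of the same order. A Frobenius element at $\mathfrak p$ fixes $T$ and serves as $\varphi$. \qed

\medskip
\emph{Proof of Theorem \ref{T:main}.}
Take $T$ and $\varphi$ from Lemma \ref{L:frob}, and let $M=F(T)$. Since $\gamma T=aT$ generates the same group as $T$, the element $\gamma$ normalizes $\Gamma_M$.

Let $\rho_i$ be the two-dimensional representation of $\Gamma_M$ on formal complex combinations of the roots of $p_{a^iT}$ with coefficient sum zero. It is the conjugate of $\rho_0$ by $\gamma^i$. The image of $\rho_0$ contains a $3$-cycle. It also contains a transposition, because the image of its conjugate $\rho_1$ does. So all the $\rho_i$ are irreducible.

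The trace of $\rho_0(\varphi)$ is $-1$, while the trace of $\rho_i(\varphi)$ is $0$ for $1\le i\le n$. An isomorphism $\rho_i\cong\rho_j$ with $i<j$ would give $\rho_0\cong\rho_{j-i}$. Hence $\rho_0,\dots,\rho_n$ are pairwise non-isomorphic. In particular $T$ has order greater than $n$, so for large $n$ it is not among the exceptions in Theorem \ref{T:separate}(1).

The map sending a root $x(Q)$ of $p_T$ to $\lambda(\xi(Q,T))$ is $\Gamma_M$-equivariant. By Theorem \ref{T:separate}(1) it is nonzero on $\rho_0$. So some irreducible $\Gamma_F$-submodule $V$ of $\lambda(\C\cH)$ contains $\rho_0$. Applying powers of $\gamma$, we see that $V$ contains every $\rho_i$. Therefore
\[
\dim V\ge2(n+1).
\]
If $V$ factored through $\Gal(F(E_\tors)/F)$, then $\gamma$ would commute with $\Gamma_M$ on $V$. This would give $\rho_1\cong\rho_0$, which is false. Since $n$ is arbitrary, the theorem follows. \qed

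\section{CM curves and parallel tangents}\label{S:CM}

Each class of Theorem \ref{T:class} has degree at most three over $F(E_\tors)$. Theorem \ref{T:construction} also gives classes which are much further from the torsion field.

\begin{theorem}\label{T:CM}
Suppose $E$ has complex multiplication. For every large $n$ there is a point $Q$ of infinite order such that the tangents at $Q$ and $nQ$ are parallel. Each such $Q$ gives a class $\xi_n(Q)\in\cH$, and $\lambda(\xi_n(Q))$ has at least
\[
c\,n^2/(\log n)^{13}
\]
distinct conjugates over $F^\ab$. Here $c>0$ depends only on $E$ and $F$.
\end{theorem}
\emph{Proof.} The slope of the tangent at $s$ is $\theta(s)=\wp''(s)/\wp'(s)$. It has degree $4$, with residue $-3$ at $0$ and residue $1$ at each point of order $2$.

\emph{Existence.} Write the curve $\theta(s)=\theta(t)$ in $E\times E$ as the diagonal plus a residual curve $Y$. Suppose a component of $Y$ were a translate of an elliptic curve. Then $\theta(\kappa s+t_0)=\theta(s)$ on $\C$ for some $\kappa\ne0$ and $t_0$. Comparing the sets of poles gives $|\kappa|=1$. Comparing residues at $0$ then gives $t_0\in\Lambda$ and $\kappa=1$. So the component would be the diagonal, which occurs only once.

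By \S\ref{SubS:small}(1), $Y$ therefore has finitely many torsion points. The graph of $[n]$ meets $Y$ with total multiplicity $4+4n^2-(n-1)^2$. The multiplicity at each torsion point is bounded once $n$ is not the slope of a tangent to $Y$ there. So for large $n$ there is an intersection point $(Q,nQ)$ of infinite order.

The Weil height of $\theta(P)$ is a fixed positive multiple of the canonical height $\hat h(P)$, up to $O(1)$. So $\theta(Q)=\theta(nQ)$ implies
\begin{equation}\label{E:height}
\hat h(Q)=O(n^{-2}).
\end{equation}

\emph{The class.} Apply Theorem \ref{T:construction} to the tangents at $s$ and $ns$, scaled as in Theorem \ref{T:class}, with $N$ depending only on $n$. This gives $\xi_n(Q)$, and $\sigma\xi_n(Q)=\xi_n(\sigma Q)$. In Proposition \ref{P:formula} the divisors are
\[
2[z=s]+[z=-2s]-3[z=0],\qquad 2[z=ns]+[z=-2ns]-3[z=0].
\]
Since $\cL$ is bounded, we get, uniformly in $Q$,
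\begin{equation}\label{E:limit}
\reg\xi_n(Q)=\phi(Q)+O(1/n),\qquad \phi(s)=6\cL(s)-\tfrac32\cL(2s)-\tfrac92\cL(0).
\end{equation}
Note that $\partial_{\overline s}^2\phi=6H$, where $H(s)=G(2s)-G(s)$. The function $H$ behaves like $\log|s-s_0|^2$ at each point $s_0$ of order $2$, and is bounded away from these points.

\emph{Separation.} We claim that for large $n$, the equality $\lambda(\xi_n(Q))=\lambda(\xi_n(Q'))$ implies $Q'=\pm Q$. If not, take counterexamples $(Q,Q')$ with $n\to\infty$. They form a small sequence by (\ref{E:height}). Pass to a subsequence which is generic in an irreducible subvariety $Y'\subset E\times E$.

By \S\ref{SubS:small}(3), $Y'$ is a torsion translate of an abelian subvariety. Both projections of $Y'$ are nonconstant, since $Q$ and $Q'$ are not torsion. Apply \S\ref{SubS:small}(2) over a field of definition of this subvariety and the torsion point. With (\ref{E:limit}), it gives $\phi(s)=\phi(s')$ on all of $Y'(\C)$.

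As $\phi$ is not constant, $Y'$ is a curve, and it lifts to a line $s'=\kappa s+t_0$. Differentiating twice gives
\[
\overline\kappa^{\,2}H(\kappa s+t_0)=H(s).
\]
The singularities force $\kappa=\pm1$. They also force translation by $t_0$ to preserve the three points of order $2$, so $t_0\in\Lambda$. Thus $Q'=\pm Q$, a contradiction.

\emph{Counting conjugates.} Let $D=[F^\ab(Q):F^\ab]$. By the claim, $\lambda(\xi_n(Q))$ has at least $D/2$ conjugates over $F^\ab$. Ratazzi \cite{Rat} proved that every point of infinite order on a CM curve satisfies
\[
\hat h(Q)\ge\frac{c(E/F)}D\left(\frac{\log\log5D}{\log2D}\right)^{13}
\]
with $c(E/F)>0$. Together with (\ref{E:height}), this gives the stated bound. \qed

\end{document}
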